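\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hT}{\hat{\mathbb{T}}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large An exact odd hypergraph Mantel theorem}
\author{Claude}
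\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma(r)$ be the largest Tur\'an density of an $r$-uniform hypergraph with three edges. It is known that $\gamma(r)=1/2$ for even $r$. For odd $r$, Hou, Liu, Zhang, Zhao, and Zhu proved that $\gamma(r)<1/2$, but the best known upper bound tends to $1/2$. We show that $\gamma(r)=(1-3^{1-r})/4$ for every sufficiently large odd $r$, and that this value is attained precisely by the three-edge hypergraphs with exactly one vertex of odd degree. The result follows from an exact Tur\'an theorem for the suspension of the expanded triangle.
\end{abstract}

\section{Introduction}\label{SEC:intro}

An \emph{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. For an $r$-graph $F$, the \emph{Tur\'an number} $\mathrm{ex}(n,F)$ is the largest size of an $r$-graph on $n$ vertices with no copy of $F$, and the \emph{Tur\'an density} of $F$ is $\pi(F)\coloneqq\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom nr$. Few Tur\'an densities are known when $r\ge3$; see Keevash's survey~\cite{Kee11}.

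An $r$-graph with at most two edges has Tur\'an density zero, so the first case of interest is
\[
\gamma(r)\coloneqq\max\{\pi(F)\colon F\text{ is an $r$-graph with three edges}\}.
\]
Mantel's theorem gives $\gamma(2)=1/2$, and Sidorenko~\cite{Sid89} proved that $\gamma(r)\le 1/2$ for all $r$. For $r\ge 2k\ge2$, let
\[
\hT_{2k}^{r}\coloneqq\{C\cup S_1\cup S_2,\ C\cup S_2\cup S_3,\ C\cup S_3\cup S_1\},
\]
where $C,S_1,S_2,S_3$ are pairwise disjoint, $|S_1|=|S_2|=|S_3|=k$, and $|C|=r-2k$. When $C$ is empty this is the \emph{expanded triangle} $\T_{2k}$, and in general it is the \emph{$r$-suspension} of $\T_{2k}$. Frankl~\cite{Fra90} showed that $\pi(\T_{2k})=1/2$, so $\gamma(r)=1/2$ for even $r$. The extremal hypergraphs for $\T_{2k}$ were determined by Keevash and Sudakov~\cite{KS05}.

Keevash~\cite{Kee05} asked whether Sidorenko's bound can be attained for odd $r$. Hou, Liu, Zhang, Zhao, and Zhu~\cite{HLZZZ25} proved that it cannot. They also announced the estimate $\gamma(r)\le\lfloor r/2\rfloor/r$, a proof of which appears in the work of Chen, Liu, Yang, and Zhu~\cite{CLYZ26}. Better bounds are known for $r=3$ and $r=5$, namely $2/7\le\gamma(3)\le0.2871$~\cite{FF84,BT11} and $\gamma(5)\le152/499$~\cite{HLZZZ25}. To our knowledge, $\frac12-\frac1{2r}$ is the best previous upper bound for large odd $r$, which leaves open whether $\gamma(r)$ tends to $1/2$.

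We determine $\gamma(r)$ for all large odd $r$.

\begin{theorem}\label{THM:main}
For every sufficiently large odd integer $r$,
\[
\gamma(r)=\frac{1-3^{1-r}}{4}.
\]
Moreover, an $r$-graph $F$ with three edges satisfies $\pi(F)=\gamma(r)$ if and only if exactly one vertex of $F$ has odd degree.
\end{theorem}

Some assumption on $r$ is needed, since the formula gives $2/9<2/7$ at $r=3$.

The lower bound comes from a three-part version of Frankl's parity construction. For odd $r$ and a partition $V=V_1\cup V_2\cup V_3$, the \emph{complete odd-tripartite} $r$-graph $\OO[V_1,V_2,V_3]$ consists of the $r$-subsets of $V$ that meet each part in an odd number of vertices. Theorem~\ref{THM:main} is a consequence of the following exact result.

\begin{theorem}\label{THM:exact}
Let $r$ be a sufficiently large odd integer and let $n\ge r^3$. Then every $\hT_{r-1}^{r}$-free $r$-graph on $n$ vertices with $\mathrm{ex}(n,\hT_{r-1}^r)$ edges is complete odd-tripartite.
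\end{theorem}

It was shown in~\cite{HLZZZ25} that the expanded triangles are the only three-edge hypergraphs of Tur\'an density $1/2$. We obtain a uniform gap. Here and below, forbidden hypergraphs have no isolated vertices.

\begin{corollary}\label{CORO:gap}
There is an absolute constant $c>0$ such that every $r$-graph $F$ with three edges that is not an expanded triangle satisfies $\pi(F)\le 1/2-c$. If $r$ is sufficiently large, then $\pi(F)<1/4$.
\end{corollary}

To prove Theorem~\ref{THM:exact}, we restrict an extremal hypergraph to $2r$ random vertices. There the problem turns into one about sum-free sets in $\F^{2r}$, whose answer is $1/4$. We glue the resulting local partitions into a global one, and then show that every deviation from it loses edges.

Several of the techniques are borrowed. Passing to the middle layer and returning by an agreement theorem is an idea of David, Dinur, Goldenberg, Kindler, and Shinkar~\cite{DDGKS17}, developed by Dinur, Filmus, and Harsha~\cite{DFH}. Our transfer from the middle layer to the whole cube follows the method of Green~\cite{Gre05a} and uses his arithmetic regularity lemma~\cite{Gre05b}. Dense models for the middle layer were previously constructed, for linearity testing, in~\cite{KLMZ24,LMRR26}. The last step uses an elementary case of the level inequalities for global functions of Keevash, Lifshitz, Long, and Minzer~\cite{KLLM24}.

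Section~\ref{SEC:prelim} collects the tools, Section~\ref{SEC:proof} contains the proofs, and Section~\ref{SEC:remarks} discusses what remains open.

\section{Preliminaries}\label{SEC:prelim}

The \emph{density} of an $r$-graph $\cH$ on $n$ vertices is $\rho(\cH)\coloneqq|\cH|/\binom nr$, and $\cH[Z]$ is the subgraph induced on $Z$. A \emph{homomorphism} between $r$-graphs is a map of the vertices that sends edges to edges. Random choices are uniform unless stated otherwise.

The three parts of the next lemma are taken from~\cite[Section~2]{Kee11}, \cite[Lemma~2.1]{HLZZZ25}, and~\cite[Theorem~1.1]{CLYZ26}, respectively.

\begin{lemma}\label{LEMMA:known}
The following statements hold.
\begin{enumerate}
\item If there is a homomorphism from $F_1$ to $F_2$, then $\pi(F_1)\le\pi(F_2)$.
\item If $r\ge2k+1$, then $\pi(\hT_{2k}^r)\le\pi(\hT_{2k}^{2k+1})$.
\item If $r\ge 2k$, then $\pi(\hT_{2k}^r)\le k/r$.
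\end{enumerate}
\end{lemma}

A set $S\subseteq\F^m$ is \emph{sum-free} if no three of its elements, not necessarily distinct, have sum zero. We use the following theorem of Davydov and Tombak; see also~\cite[Fact~2]{GL}.

\begin{theorem}[\cite{DT89}]\label{THM:DT}
Every sum-free subset of $\F^m$ of size greater than $\frac5{16}2^m$ is disjoint from some subspace of codimension one.
\end{theorem}

We also use a special case of the agreement theorem of Dinur, Filmus, and Harsha.

\begin{theorem}[{\cite[Corollary~1.3]{DFH}}]\label{THM:DFH}
There is an absolute constant $C$ with the following property. Let $r\ge2$ and $|V|\ge3r$, and for each $W\in\binom V{2r}$ let $G_W$ be a graph on $W$. Suppose that a random pair $W,W'$ with $|W\cap W'|=r$ satisfies $G_W[W\cap W']=G_{W'}[W\cap W']$ with probability at least $1-\eps$. Then there is a graph $G$ on $V$ such that $G[W]=G_W$ for all but a $C\eps$-fraction of the sets $W$.
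\end{theorem}

We identify the subsets of a finite set $W$ with the elements of $\F^W$, so that addition is symmetric difference. The characters are $\chi_I(A)\coloneqq(-1)^{|A\cap I|}$ for $I\subseteq W$. For $f\colon\F^W\to\mathbb R$ we write $\widehat f(I)\coloneqq\E[f\chi_I]$. Norms of functions are taken with respect to the uniform probability measure.

Let $V$ be a finite set and let $x=(x_1,\dots,x_m)\in V^m$ be random. Every $u\colon V^m\to\mathbb R$ has a \emph{Hoeffding decomposition} $u=\sum_{J\subseteq[m]}u_J$ into orthogonal functions, where $u_J$ depends only on $x_J\coloneqq(x_i)_{i\in J}$ and $\E[u\mid x_J]=\sum_{I\subseteq J}u_I$ (see~\cite[Section~8.3]{OD14}). Put $u^{=j}\coloneqq\sum_{|J|=j}u_J$ and $w_j(u)\coloneqq\E[(u^{=j})^2]$. Part~(iii) below is Hoeffding's variance formula.

\begin{lemma}\label{LEMMA:sym}
Let $u\colon V^m\to[0,1]$ be invariant under permutations of the coordinates, and let $\mu\coloneqq\E u$.
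\begin{enumerate}
\item For every nonempty $X\subseteq V$, we have $\big|\E[u\mid x_1\in X]-\mu\big|^2\le \mu|V|/(m|X|)$.
\item If $\E[u\mid x_1=v]\le\eps\le1$ for all $v\in V$, then $w_0(u)+w_1(u)\le3\eps^{1/3}\mu$.
\item For $N\ge m$ and random $y\in V^N$, the average of $u(y_J)$ over $J\in\binom{[N]}m$ has variance $\sum_{j\ge1}\binom mj\binom Nj^{-1}w_j(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:sym}]
Write $w_j\coloneqq w_j(u)$ and $\psi(v)\coloneqq\E[u\mid x_1=v]-\mu$. Then $u^{=1}=\sum_i\psi(x_i)$, so $m\E[\psi^2]=w_1\le\mu$. Part~(i) follows by Cauchy--Schwarz.

In~(ii) we have $|\psi|\le\eps$ and $w_1\le\mu\le\eps$. Hence $\E[(u^{=1})^4]\le3w_1^2+\eps^2w_1\le4\eps w_1$. H\"older's inequality gives $w_1=\E[u\,u^{=1}]\le\mu^{3/4}(4\eps w_1)^{1/4}$, and so $w_1\le(4\eps)^{1/3}\mu$. Also $w_0=\mu^2\le\eps\mu$.

The average in~(iii) equals $\sum_j\binom mj\binom Nj^{-1}\sum_{J\in\binom{[N]}j}u_{[j]}(y_J)$. The terms are orthogonal and $\E[u_{[j]}^2]=w_j/\binom mj$, which gives the formula.
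\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:proof}

\subsection{Reduction}\label{SUBSEC:reduction}

We first deduce Theorem~\ref{THM:main} and Corollary~\ref{CORO:gap} from Theorem~\ref{THM:exact}.

A partition $V=V_1\cup V_2\cup V_3$ will be encoded by a map $\phi\colon V\to\F^2\setminus\{0\}$ whose fibres are the parts. For a set or tuple $A$ of vertices, let $\phi(A)$ be the sum of the values of $\phi$ on $A$. Then $\phi(A)=0$ exactly when $A$ meets the three parts with the same parity. So for odd $r$, the edges of $\OO[V_1,V_2,V_3]$ are the $r$-sets $e$ with $\phi(e)=0$.

Let $p_j\coloneqq|V_j|/|V|$. The three nontrivial characters of $\F^2$, composed with $\phi$, have means $2p_j-1$. Thus, for random $x\in V^m$ and $g\in\F^2$,
\begin{equation}\label{equ:parity}
\PP[\phi(x)=g]=\frac14\Big(1+\sum_{j=1}^3\pm(2p_j-1)^m\Big),
\end{equation}
where all signs are positive if $g=0$.

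\begin{lemma}\label{LEMMA:construction}
Let $r\ge3$ be odd. A complete odd-tripartite $r$-graph contains no three-edge $r$-graph with exactly one vertex of odd degree. The maximum density of a complete odd-tripartite $r$-graph on $n$ vertices tends to $(1-3^{1-r})/4$ as $n\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:construction}]
If $v$ were the only vertex covered an odd number of times by the edges $E_1,E_2,E_3$, then $\phi(v)=\phi(E_1)+\phi(E_2)+\phi(E_3)=0$, which is impossible.

By~\eqref{equ:parity}, the density is $\frac14(1-y_1^r-y_2^r-y_3^r)+O(r^2/n)$, where the numbers $y_j\coloneqq1-2p_j$ are at most $1$ and sum to $1$. If they are all nonnegative, then $\sum y_j^r\ge3^{1-r}$ by convexity, with equality when they are equal. Otherwise exactly one is negative, say $y_3=-a$ with $0<a\le1$, and
\[
y_1^r+y_2^r+y_3^r\ge2\Big(\frac{1+a}2\Big)^r-a^r\ge\Big(\frac{1+a}2\Big)^r\ge2^{-r}>3^{1-r}.\qedhere
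\]
\end{proof}

The next lemma refines~\cite[Lemma~3.2]{HLZZZ25}.

\begin{lemma}\label{LEMMA:hom}
Let $F$ be an $r$-graph with three edges, let $s$ be its number of vertices of odd degree, and suppose that $\pi(F)>0$. Then $k\coloneqq(r-s)/2$ is a positive integer and $F$ has a homomorphism to $\hT_{2k}^r$. If $s=0$, then $F\cong\T_r$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:hom}]
Let $F=\{E_1,E_2,E_3\}$. Let $a_i$ count the vertices lying in both edges other than $E_i$ but not in $E_i$, and let $b_i$ count the vertices lying only in $E_i$. Since the edges have equal size, $d\coloneqq a_i-b_i$ does not depend on $i$. For each $i$, form $\min\{a_i,b_i\}$ disjoint pairs with one vertex of each of these two kinds, and identify the vertices in each pair. This is a homomorphism, and each pair becomes a vertex in all three image edges.

If $d\le0$, then the image edges are disjoint outside their common intersection. In this case $F$ maps to a single edge and $\pi(F)=0$. So $d\ge1$, and the image is $\hT_{2d}^r$. Its edges have $|E_1\cap E_2\cap E_3|+b_1+b_2+b_3=s$ common vertices, so $d=k$. If $s=0$, no vertices were identified.
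\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main} and Corollary~\ref{CORO:gap}]
By Theorem~\ref{THM:exact} and Lemma~\ref{LEMMA:construction}, there is $k_0$ such that $\pi(\hT_{2k}^{2k+1})=(1-9^{-k})/4$ for all $k\ge k_0$. Let $F$ be a three-edge $r$-graph with $\pi(F)>0$ that is not an expanded triangle. Take $s\ge1$ and $k$ from Lemma~\ref{LEMMA:hom}.

If $r<5k_0$, then Lemma~\ref{LEMMA:known} gives $\pi(F)\le k/r\le\frac12-\frac1{10k_0}$. If $r\ge5k_0$, it gives
\[
\pi(F)\le\frac kr<\frac15\quad\text{when }k<k_0,
\qquad
\pi(F)\le\frac{1-9^{-k}}4=\frac{1-3^{s-r}}4\quad\text{when }k\ge k_0.
\]
This proves Corollary~\ref{CORO:gap}. For odd $r\ge5k_0$ it also shows that $\pi(F)\le(1-3^{1-r})/4$, with strict inequality unless $s=1$. Conversely, by Lemma~\ref{LEMMA:construction}, every three-edge $r$-graph with exactly one vertex of odd degree has Tur\'an density at least $(1-3^{1-r})/4$.
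\end{proof}

\subsection{Hypergraphs on $2r$ vertices}\label{SUBSEC:local}

In this subsection and the next, $r=2k+1$ tends to infinity along an arbitrary sequence, and asymptotic notation refers to this limit. We write $\hT\coloneqq\hT_{2k}^{2k+1}$.

\begin{proposition}\label{PROP:local}
Let $\cG$ be a $\hT$-free $r$-graph on a set $W$ of $2r$ vertices.
\begin{enumerate}
\item We have $\rho(\cG)\le1/4+o(1)$.
\item Suppose that $\E|\rho(\cG[Z])-1/4|=o(1)$, where $Z$ is a random $(3k+2)$-subset of $W$. Then there is a partition $W=W_1\cup W_2\cup W_3$ such that $\min_j|W_j|\to\infty$ and $\rho(\cG\triangle\OO[W_1,W_2,W_3])=o(1)$.
\end{enumerate}
\end{proposition}

Because the sequence is arbitrary, these conclusions are uniform in $\cG$, given a bound on the error term in the hypothesis of~(ii).

Call three sets $A,B,C$, not necessarily distinct, a \emph{forbidden triple} if $A+B+C=\{i\}$ for some $i\in A\cap B\cap C$. Three $r$-sets form a forbidden triple exactly when they form a copy of $\hT$. The constant $1/4$ comes from the following lemma.

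\begin{lemma}\label{LEMMA:cube}
If $S\subseteq\F^m$ is sum-free and contains no forbidden triple, then $|S|\le2^{m-2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:cube}]
For $X\subseteq\F^\ell$, let $X^*\coloneqq\F^\ell\setminus(X+X)$. If $|X|>2^{\ell-2}$, then $X^*$ is sum-free. Indeed, $0\notin X^*$, so three elements of $X^*$ with sum zero would be the nonzero elements of a subgroup of order four. Each coset of this subgroup would contain at most one element of $X$.

We use induction on $m$. For $m=0$ the set $S$ is empty. Let $m\ge1$ and suppose that $|S|>2^{m-2}$. Fix a coordinate $i$ and consider the subsets
\[
S_0\coloneqq\{A\in S\colon i\notin A\}\quad\text{and}\quad S_1\coloneqq\{A\setminus\{i\}\colon i\in A\in S\}
\]
of $\F^{[m]\setminus\{i\}}$. By induction $|S_0|\le2^{m-3}$. Hence $|S_1|>2^{m-3}$ and $S_1^*$ is sum-free. The two hypotheses on $S$ give $S_0\subseteq S_1^*$ and $S_1\subseteq S_1^*$, respectively.

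It follows that $M\coloneqq S_1^*+\{\emptyset,\{i\}\}$ is a sum-free set containing $S$, and therefore $M\subseteq S^*$. Moreover, $M+M$ contains $S_1+S_1+\{\emptyset,\{i\}\}$, which is the complement of $M$. Since $S^*$ is sum-free, we get $S^*=M$. Thus $S^*+\{i\}=S^*$ for every $i$. As $S^*$ is nonempty, it is the whole space, a contradiction.
\end{proof}

To apply this lemma, we need to replace $\cG$ by a dense subset of $\F^W$. Let $N\coloneqq2r$, and let $\cO$ and $\cE$ be the families of odd and even subsets of $W$. Let $\nu$ be the indicator function of $\binom Wr$, scaled to have mean $1$. For an $r$-set $A$ we have $\sum_I\chi_I(A)z^{|I|}=(1-z^2)^r$. By symmetry, $\widehat\nu(I)=0$ when $|I|$ is odd, and
\begin{equation}\label{equ:nu}
\widehat\nu(I)=(-1)^j\binom rj\Big/\binom{2r}{2j}\qquad\text{when }|I|=2j.
\end{equation}
The absolute value of this expression is invariant under $j\mapsto r-j$ and decreases for $j\le r/2$. In particular, $\widehat\nu(\emptyset)=1$, $\widehat\nu(W)=-1$, and all other coefficients have absolute value at most $1/(N-1)$.

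\begin{lemma}\label{LEMMA:restriction}
If $0\le f\le\nu$, then $\sum_I|\widehat f(I)|^{5/2}=O(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:restriction}]
Write $\nu=\nu_0+\nu_1$, where
\[
\nu_0\coloneqq(1-\chi_W)\Big(1-\frac1{N-1}\sum_{|I|=2}\chi_I\Big)
\]
consists of the Fourier terms with $|I|\in\{0,2,N-2,N\}$. By~\eqref{equ:nu}, all coefficients of $\nu_1$ have absolute value at most $\frac{3}{(N-1)(N-3)}\le 4/N^2$. Since $2\sum_{|I|=2}\chi_I=(\sum_i\chi_{\{i\}})^2-N$, Khintchine's inequality gives $\|\nu_0\|_6=O(1)$.

Let $\delta\ge3/N$, and let $R$ be the number of sets $I$ with $|\widehat f(I)|\ge\delta$. Let $p$ be the sum of $\mathrm{sgn}(\widehat f(I))\chi_I$ over these sets. From $\E[p^2]=R$ and $|p|\le R$ we get $\|p^2\|_{6/5}\le R^{7/6}$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\delta^2R^2\le(\E[fp])^2\le\E[\nu p^2]\le O(R^{7/6})+4R^2/N^2.
\]
The last term is at most $\frac49\delta^2R^2$, so $R=O(\delta^{-12/5})$. Summing over dyadic values of $\delta$, we see that the coefficients of absolute value at least $3/N$ contribute $O(1)$. The others contribute at most $(3/N)^{1/2}\E[\nu^2]=(3/N)^{1/2}2^N/\binom Nr=O(1)$.
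\end{proof}

\begin{lemma}\label{LEMMA:model}
For every $\eps\in(0,1)$ there is $K$ such that the following holds for large $r$. For every $\hT$-free $r$-graph $\cG$ on $W$, there are a subspace $P\subseteq\cE$ of codimension at most $K$ in $\F^W$ and a union $S\subseteq\cO$ of cosets of $P$, such that $S$ contains no forbidden triple and $\rho(\cG\setminus S)\le\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:model}]
Let $\tau\coloneqq\eps^3/1000$. Given $g\colon\F^W\to[0,3]$, call a coset $A+P$ \emph{regular} if $|\E_{p\in P}\,g(A+p)\chi(p)|\le\tau$ for every nontrivial character $\chi$ of $P$. By Green's regularity lemma~\cite{Gre05b}, there is $K=K(\tau)$ such that every such $g$ admits a subspace $P\subseteq\cE$ of codimension at most $K$ for which at most a $\tau$-fraction of the cosets are irregular. (Start from $P=\cE$. While the condition fails, intersect $P$ with the kernel of a witnessing character for each irregular coset. Each step raises the mean square of the coset averages by at least $\tau^3$.)

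Choose $\eta>0$ small in terms of $\eps$ and $K$. Let $f\coloneqq\nu\one_{\cG}$, and let $\Gamma$ be the span of $W$ and all $I$ with $|\widehat f(I)|\ge\eta$. By Lemma~\ref{LEMMA:restriction}, $|\Gamma|$ is bounded in terms of $\eta$. The function $g\coloneqq\sum_{I\in\Gamma}\widehat f(I)\chi_I$ is obtained by averaging $f$ over the cosets of $\Gamma^\perp$. Hence $g$ vanishes on $\cE$, and for large $r$,
\[
0\le g\le\sum_{I\in\Gamma}\widehat\nu(I)\chi_I\le2+\frac{|\Gamma|}{N-1}\le3.
\]
Moreover, $|\widehat g|\le|\widehat f|$ and $|\widehat f-\widehat g|\le\eta$ everywhere.

For $i\in W$ and a function $u$ on $\F^W$, let $u_i(A)\coloneqq u(A)\one[i\in A]$ and
\[
\Lambda_i(u)\coloneqq\E_{A,B}\big[u_i(A)\,u_i(B)\,u_i(A+B+\{i\})\big]=\sum_I\widehat{u_i}(I)^3\chi_I(\{i\}).
\]
We have $\Lambda_i(f)=0$ because $\cG$ is $\hT$-free. Note that $\widehat{u_i}(I)=\frac12(\widehat u(I)-\widehat u(I+\{i\}))$, and that $|a^3-b^3|\le3|a-b|^{1/2}(|a|+|b|)^{5/2}$ for real $a,b$. Lemma~\ref{LEMMA:restriction} therefore gives
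\begin{equation}\label{equ:count}
\Lambda_i(g)=O(\eta^{1/2})\qquad\text{for every }i\in W,
\end{equation}
with an absolute implied constant.

Apply the regularity lemma to $g$, and let $S$ be the union of the regular cosets on which $g$ has average at least $\eps/2$. Then $S\subseteq\cO$. The function $1-\one_S$ has at most $2^K$ nonzero Fourier coefficients, so
\[
\rho(\cG\setminus S)=\E[f(1-\one_S)]\le\E[g(1-\one_S)]+2^K\eta\le\eps/2+3\tau+2^K\eta\le\eps.
\]

Suppose that $A,B,C\in S$ contain $i$ and have sum $\{i\}$. Let $P'\coloneqq\{p\in P\colon i\notin p\}$. On $P$, the indicator of $P'$ is $(1+\chi_{\{i\}})/2$. By regularity, on each of $A+P'$, $B+P'$, and $C+P'$, the function $g$ has average at least $\eps/2-\tau\ge\eps/3$, and its nontrivial Fourier coefficients have absolute value at most $2\tau$. Fourier expansion on $P'$ and Parseval's identity give
\[
\E_{p,q\in P'}\big[g(A+p)g(B+q)g(C+p+q)\big]\ge\eps^3/27-18\tau\ge\eps^3/100.
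\]
Thus $\Lambda_i(g)\ge4^{-K-1}\eps^3/100$, which contradicts~\eqref{equ:count} by the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:local}]
Fix $\eps\in(0,10^{-3})$, take $K,P,S$ from Lemma~\ref{LEMMA:model}, and put $\sigma\coloneqq|S|/|\cO|$. The function $\one_S\chi_I$ has at most $2^K$ nonzero Fourier coefficients, and all coefficients of $\nu-2\cdot\one_{\cO}$ are $O(1/N)$. Hence, uniformly in $I$,
\begin{equation}\label{equ:equi}
\E[\nu\one_S\chi_I]=\E_{A\in\cO}[\one_S(A)\chi_I(A)]+o(1).
\end{equation}

Call $i\in W$ \emph{free} if it lies in some member of $P$. All but at most $K$ elements are free. We have
\begin{equation}\label{equ:free}
\{i\}\notin S+S+S\qquad\text{for every free }i.
\end{equation}
Indeed, suppose that $A+B+C=\{i\}$ with $A,B,C\in S$. Either this triple is forbidden, or exactly two of its sets omit $i$. In the latter case, adding the same member of $P$ containing $i$ to both of them produces a forbidden triple in $S$.

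Fix a free element $i_0$. Deleting the coordinate $i_0$ maps $\cO$ bijectively onto $\F^{W\setminus\{i_0\}}$. A sum of three odd sets is odd, so the image of $S$ contains no forbidden triple, and it is sum-free by~\eqref{equ:free}. Lemma~\ref{LEMMA:cube} gives $\sigma\le1/4$. By~\eqref{equ:equi} with $I=\emptyset$, we get $\rho(\cG)\le\sigma+\eps+o(1)$. Since $\eps$ is arbitrary, this proves~(i).

Now assume the hypothesis of~(ii). It implies $\rho(\cG)=1/4+o(1)$, so for large $r$,
\begin{equation}\label{equ:close}
\sigma\ge\tfrac14-2\eps\qquad\text{and}\qquad\rho\Big(\cG\triangle\big(S\cap\tbinom Wr\big)\Big)\le3\eps.
\end{equation}
Call a nonempty proper subset $I\subset W$ \emph{heavy} if $|A\cap I|$ is odd for at least $0.66|S|$ sets $A\in S$.

\begin{claim}\label{CLAIM:large}
For every fixed $L$ and all large $r$, every heavy set $I$ satisfies $|I|>L$ and $|W\setminus I|>L$.
\end{claim}

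\begin{proof}[Proof of Claim~\ref{CLAIM:large}]
Let $J\subseteq W$ with $|J|\le L$. The set $Z$ avoids $J$ with probability at least $4^{-L}-o(1)$. Conditioning on this event shows that $\rho(\cG[W\setminus J])=1/4+o(1)$. So, with $f=\nu\one_{\cG}$,
\[
\E_A\big[f(A)\one[A\cap J=\emptyset]\big]=2^{-|J|}\big(1/4+o(1)\big).
\]
Since $\chi_I(A)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}2^{|J|}\one[A\cap J=\emptyset]$, it follows that $\widehat f(I)=o(1)$ whenever $1\le|I|\le L$. The same holds for $\widehat f(W\setminus I)=-\widehat f(I)$. On the other hand, \eqref{equ:equi} and~\eqref{equ:close} give $|\widehat f(I)|\ge0.32\sigma-4\eps>0.07$ for every heavy $I$.
\end{proof}

\begin{claim}\label{CLAIM:coset}
The set $S$ is contained in a coset of a subspace of index four in $\cE$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:coset}]
We first find a heavy set. By~\eqref{equ:free}, $S+\{i_0\}$ is a sum-free subset of $\cE$ of density $\sigma$. Thus the cubes of its Fourier coefficients on $\cE$ sum to zero. The squares of the nontrivial coefficients sum to $\sigma-\sigma^2$, so one of them has absolute value at least $\sigma^2/(1-\sigma)$. Since $\chi_{W\setminus I}=-\chi_I$ on $\cO$, there is $I\ne\emptyset,W$ with $\E_{\cO}[\one_S\chi_I]\le-\sigma^2/(1-\sigma)$. The proportion of $A\in S$ with $|A\cap I|$ odd is then at least $1/(2-2\sigma)>0.66$.

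Let $I$ be any heavy set. By Claim~\ref{CLAIM:large} with $L=K$, there are free elements $i\in I$ and $j\notin I$. Put
\[
Y\coloneqq\{A\in\cE\colon|A\cap I|\text{ is even}\}\quad\text{and}\quad S'\coloneqq\{A\in S\colon|A\cap I|\text{ is odd}\}.
\]
By~\eqref{equ:free}, $S'+\{i\}$ is a sum-free subset of $Y$, and its density in $Y$ is at least $1.32\sigma>5/16$. By Theorem~\ref{THM:DT}, $S'$ lies in a coset of a subspace $Y_0$ of index two in $Y$. It fills more than half of this coset, so $S'+S'=Y_0$.

The set $S\setminus S'$ lies in $\{j\}+Y$, and by~\eqref{equ:free} it avoids $\{j\}+Y_0$. Hence $S$ lies in the union of two cosets of $Y_0$. This union is an affine hyperplane of $\cO$, so it has the form $\{A\in\cO\colon|A\cap I'|\text{ is odd}\}$ for some $I'\ne\emptyset,W$. The set $I'$ is heavy. Applying the preceding paragraph to $I'$, for which $S'=S$, proves the claim.
\end{proof}

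The coset in Claim~\ref{CLAIM:coset} is the zero set of an affine map $\cO\to\F^2$. It can therefore be written as $S^\circ=\{A\in\cO\colon\phi(A)=0\}$ for some $\phi\colon W\to\F^2$. By~\eqref{equ:close}, $|S^\circ\setminus S|\le8\eps|S^\circ|$.

Suppose that $\phi(i)=0$ for some $i$. Then $\{A\in S^\circ\colon i\in A\}$ is an affine subspace containing $\{i\}$, of size at least $|S^\circ|/2$. For independent random $A,B$ in this subspace, the forbidden triple $A,B,A+B+\{i\}$ lies in $S$ with probability at least $1-48\eps>0$, a contradiction.

Thus $\phi$ encodes a partition $W=W_1\cup W_2\cup W_3$, and $S^\circ\cap\binom Wr=\OO[W_1,W_2,W_3]$. Each part is heavy, so $\min_j|W_j|\to\infty$ by Claim~\ref{CLAIM:large}. The family $S^\circ\cap\binom Wr$ has density $1/4+o(1)$ by~\eqref{equ:nu}. Together with~\eqref{equ:equi} and~\eqref{equ:close}, this gives $\rho(\cG\triangle\OO[W_1,W_2,W_3])\le6\eps$ for large $r$. Letting $\eps$ tend to zero sufficiently slowly proves~(ii).
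\end{proof}

\subsection{Proof of Theorem~\ref{THM:exact}}\label{SUBSEC:global}

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Suppose that the theorem fails. Then, along a sequence of odd $r\to\infty$, there is a $\hT$-free $r$-graph $\cH$ on a set $V$ of $n\ge r^3$ vertices that has $\mathrm{ex}(n,\hT)$ edges and is not complete odd-tripartite.

Let $h\colon V^r\to\{0,1\}$ be the indicator of the ordered edges of $\cH$. A random tuple of length $O(r)$ has distinct entries with probability $1-o(1)$, so we may pass between random tuples and random sets at a cost of $o(1)$ in probability. Comparing $\cH$ with a balanced complete odd-tripartite $r$-graph gives $\E h\ge1/4-o(1)$.

As in~\cite{HLZZZ25}, duplicating a vertex shows that $\cH$ is nearly regular. Any two vertices of $\hT$ share an edge, so replacing a vertex of minimum degree by a twin of a vertex of maximum degree creates no copy of $\hT$. By maximality, these degrees differ by at most $\binom{n-2}{r-2}$. Hence
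\begin{equation}\label{equ:degree}
\E[h\mid x_1=v]\ge1/4-o(1)\qquad\text{uniformly in }v\in V.
\end{equation}

\begin{claim}\label{CLAIM:good}
A random $2r$-set $W\subseteq V$ has, with probability $1-o(1)$, a partition $W=W_1\cup W_2\cup W_3$ such that $\min_j|W_j|\to\infty$ and $\rho(\cH[W]\triangle\OO[W_1,W_2,W_3])=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:good}]
The random variable $\rho(\cH[W])$ has mean at least $1/4-o(1)$, and by Proposition~\ref{PROP:local}~(i) it never exceeds $1/4+o(1)$. So its mean is $1/4+o(1)$ and its variance is $o(1)$. For fixed $j\ge1$ we have $\binom rj/\binom{2r}j\to2^{-j}$, and thus $w_j(h)=o(1)$ by Lemma~\ref{LEMMA:sym}~(iii).

Let $Z$ be a random $(3k+2)$-subset of $V$. Since $\binom rj/\binom{3k+2}j\le(2/3)^j$, the same lemma bounds the variance of $\rho(\cH[Z])$ by $\sum_{j\ge1}(2/3)^jw_j(h)+o(1)=o(1)$. Hence $\E|\rho(\cH[Z])-1/4|=o(1)$. By Markov's inequality, $\cH[W]$ satisfies the hypothesis of Proposition~\ref{PROP:local}~(ii) with probability $1-o(1)$.
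\end{proof}

For each $2r$-set $W$, fix a partition $\mathcal P_W$ as in Claim~\ref{CLAIM:good} if there is one, and an arbitrary three-part partition otherwise. Let $\OO_W$ be the corresponding complete odd-tripartite $r$-graph. Let $G_W$ be the graph joining two vertices of $W$ when they lie in the same part.

\begin{claim}\label{CLAIM:agree}
There is a graph $G$ on $V$ such that $G[W]=G_W$ for a $(1-o(1))$-fraction of the $2r$-sets $W$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:agree}]
Let $t\in\{3k+1,3k+2\}$, and choose a random pair of $2r$-sets $W,W'$ whose intersection $Z$ has size $t$. Given either set, $Z$ is a random $t$-subset of it. So with probability $1-o(1)$, every part of $\mathcal P_W$ and of $\mathcal P_{W'}$ has at least three vertices in $Z$, and both $\OO_W[Z]$ and $\OO_{W'}[Z]$ differ from $\cH[Z]$ in $o(\binom tr)$ edges. We show that then $G_W[Z]=G_{W'}[Z]$.

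Otherwise, by symmetry, there are $y,z\in Z$ in the same part of $\mathcal P_W$ and in different parts of $\mathcal P_{W'}$. Reserve two vertices of $Z\setminus\{y,z\}$ in each part of $\mathcal P_{W'}$. Let $R$ be any $(r-4)$-set among the other $t-8$ vertices of $Z\setminus\{y,z\}$. Since $|R\cup\{y\}|$ is even, this set has even intersection with either all three parts of $\mathcal P_{W'}$ or exactly one. In the first case, add to $R$ one reserved vertex from each part. In the second, add one from that part and two from another. The resulting set $E$ satisfies $E\cup\{y\}\in\OO_{W'}$ and $E\cup\{z\}\notin\OO_{W'}$, whereas $\OO_W$ contains both sets or neither. Thus $\OO_W[Z]$ and $\OO_{W'}[Z]$ differ in at least $\binom{t-8}{r-4}=\Omega(\binom tr)$ edges, a contradiction.

Now choose a random pair $W,W'$ with $|W\cap W'|=r$. Form $W''$ from $W$ by exchanging $k$ random vertices of $W\setminus W'$ for $k$ random vertices of $W'\setminus W$. The pairs $W,W''$ and $W'',W'$ are random pairs with intersections of sizes $3k+2$ and $3k+1$, and both intersections contain $W\cap W'$. Hence $G_W$ and $G_{W'}$ agree on $W\cap W'$ with probability $1-o(1)$. The claim follows from Theorem~\ref{THM:DFH}.
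\end{proof}

\begin{claim}\label{CLAIM:partition}
There is a partition $V=V_1\cup V_2\cup V_3$, encoded by a map $\phi$, such that $r\min_jp_j\to\infty$ and the function $b(x)\coloneqq|h(x)-\one[\phi(x)=0]|$ satisfies $\E b=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:partition}]
Choose two disjoint random $r$-sets $R$ and $e$, and let $W\coloneqq R\cup e$. For a suitable $L=L(r)\to\infty$, the following hold together with probability $1-o(1)$:
\begin{itemize}
\item $G[W]=G_W$;
\item each of $R$ and $e$ has at least $L$ vertices in every part of $\mathcal P_W$;
\item $e\in\cH$ if and only if $e\in\OO_W$.
\end{itemize}
Fix $R$ for which they hold with conditional probability $1-o(1)$. Then $G[R]$ is a disjoint union of three cliques. Choose representatives $v_1,v_2,v_3$ of these cliques. Put a vertex in $V_j$ if $v_j$ is its only neighbour in $G$ among the representatives, and distribute the remaining vertices arbitrarily.

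Whenever the three properties hold, this partition and $\mathcal P_W$ induce the same partition of $e$. A random $r$-set avoids $R$ with probability $1-o(1)$, so $\E b=o(1)$. Also $rp_j\ge(1-o(1))L$, by considering the expected size of $e\cap V_j$.
\end{proof}

We have $|2p_j-1|\le1-2\min_ip_i$ for every $j$. So~\eqref{equ:parity} gives, uniformly for $m\ge r/5$ and $g\in\F^2$,
\begin{equation}\label{equ:uniform}
\PP_{x\in V^m}[\phi(x)=g]=1/4+o(1).
\end{equation}
We next show that the link of every vertex is close to one of the three links of $\OO[V_1,V_2,V_3]$.

\begin{claim}\label{CLAIM:link}
For every $v\in V$ there is a nonzero $\phi'(v)\in\F^2$ such that, uniformly in $v$,
\[
\PP_{y\in V^{2k}}\big[h(v,y)\ne\one[\phi(y)=\phi'(v)]\big]=o(1).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:link}]
Define a graph $\Gamma$ on $V^k$ by joining $U$ and $A$ when $h(v,U,A)=1$. It is triangle-free because $\cH$ is $\hT$-free. For $g\in\F^2$, let $C_g\coloneqq\{A\in V^k\colon\phi(A)=g\}$. Let $a_g(U)$ be the probability that a random $A\in V^k$ lies in $C_g$ and is adjacent to $U$.

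Fix $g\ne g'$ and put $X\coloneqq\phi^{-1}(g+g')$, which is one of the three parts. Suppose that the first entry $z$ of $U$ lies in $X$, and that $U$ is adjacent to $A\in C_g$ and to $A'\in C_{g'}$. Then $\phi(z,A,A')=0$. However, $(z,A,A')$ is not an ordered edge of $\cH$, since with $(v,U,A)$ and $(v,U,A')$ it would form a copy of $\hT$ in which $z$ has degree three. Therefore
\[
\E[a_g(U)a_{g'}(U)\mid z\in X]\le\E[b\mid x_1\in X].
\]
Both $b$ and $a_ga_{g'}$ are symmetric functions, and $k|X|/n\to\infty$. By Lemma~\ref{LEMMA:sym}~(i), removing the conditioning changes each side by $o(1)$. Hence $\E[a_ga_{g'}]=o(1)$.

Let $\theta(U)$ be an index $g$ maximizing $a_g(U)$. Then
\[
\E\sum_{g\ne\theta(U)}a_g(U)\le\sum_{g\ne g'}\E\sqrt{a_ga_{g'}}=o(1).
\]
By~\eqref{equ:degree}, it follows that $\E[a_{\theta(U)}(U)]\ge1/4-o(1)$. Each $C_g$ has measure $1/4+o(1)$ by~\eqref{equ:uniform}. So, up to a set of pairs $(U,A)$ of measure $o(1)$, adjacency in $\Gamma$ is given by the condition $\phi(A)=\theta(U)$. By symmetry, it is also given by $\phi(U)=\theta(A)$.

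Consider these two conditions on $C_g\times C_{g'}$. The first depends only on $U$ and the second only on $A$. If they hold with probabilities $\alpha$ and $\alpha'$, then $\alpha(1-\alpha')+\alpha'(1-\alpha)=o(1)$. Thus every pair of classes, including a class paired with itself, has density $o(1)$ or $1-o(1)$ in $\Gamma$. From the description in terms of $\theta$, each class is almost complete to exactly one class. This defines an involution of $\F^2$, which has no fixed point because $\Gamma$ is triangle-free. Every such involution is a translation by a nonzero element, and we take this element as $\phi'(v)$.
\end{proof}

Let $X\coloneqq\{v\colon\phi'(v)\ne\phi(v)\}$. By Claim~\ref{CLAIM:link} and~\eqref{equ:uniform}, $\E[b\mid x_1=v]\ge1/2-o(1)$ for $v\in X$. Since $\E b=o(1)$, Lemma~\ref{LEMMA:sym}~(i) gives $|X|=o(n/r)$. So a random tuple of length at most $r$ avoids $X$ with probability $1-o(1)$.

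We now replace $\phi$ by $\phi'$, and update $V_j$, $p_j$, and $b$ accordingly. We still have $r\min_jp_j\to\infty$ and~\eqref{equ:uniform}, and in addition
\begin{equation}\label{equ:global}
\max_{v\in V}\E[b\mid x_1=v]=o(1).
\end{equation}

Let $\OO\coloneqq\OO[V_1,V_2,V_3]$, and consider the bad edges $\mathcal B\coloneqq\cH\setminus\OO$ and the missing edges $\mathcal M\coloneqq\OO\setminus\cH$. Since $\OO$ is $\hT$-free, $\cH$ is extremal, and $\cH\ne\OO$, we have $|\mathcal B|\ge|\mathcal M|$ and $\mathcal B\ne\emptyset$. We will reach a contradiction by showing that $|\mathcal B|\le(3/4+o(1))|\mathcal M|$.

Let $u\colon V^r\to\{0,1\}$ be the indicator of the ordered edges of $\mathcal M$, and let $\mu\coloneqq\E u$. For $U\in V^{k+1}$ and $x\in V^r$, define
\[
q(U)\coloneqq\E_{D\in V^k}[u(U,D)]\qquad\text{and}\qquad Q(x)\coloneqq\binom r{k+1}^{-1}\sum_{J\in\binom{[r]}{k+1}}q(x_J).
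\]
The function $q$ is symmetric, so we also evaluate it on sets. It satisfies $0\le q\le1$ and $\E q=\mu$. Put $\ell\coloneqq\frac k2\min_jp_j$, which tends to infinity. Call a tuple \emph{typical} if it has at least $\ell$ entries in each part.

\begin{claim}\label{CLAIM:bad}
Every ordered edge $x$ of $\mathcal B$ satisfies $Q(x)\ge1/16-o(1)$. If $x$ is typical, then $Q(x)\ge1/8-o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:bad}]
Let $e\in\mathcal B$ be the underlying set of $x$. Exactly one part, say $V_1$, meets $e$ in an odd number of vertices. Take $z\in e\cap V_1$ and split $e\setminus\{z\}$ into two $k$-sets $A$ and $A'$. Then $\phi(A)=\phi(A')$.

By~\eqref{equ:uniform}, with probability $1/4-o(1)$ a random $D\in V^k$ has distinct entries outside $e$ and satisfies $\phi(D)=\phi(z)+\phi(A)$. For such $D$, both $\{z\}\cup A\cup D$ and $\{z\}\cup A'\cup D$ belong to $\OO$. They form a copy of $\hT$ with $e$, so at least one of them is in $\mathcal M$. Hence
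\[
q(A\cup\{z\})+q(A'\cup\{z\})\ge1/4-o(1).
\]
Average over $z\in e\cap V_1$ and over the split. For a random $(k+1)$-subset $U$ of $e$, we obtain
\[
\E[\omega(U)q(U)]\ge\frac18-o(1),\qquad\text{where}\quad\omega(U)\coloneqq\frac r{k+1}\cdot\frac{|U\cap V_1|}{|e\cap V_1|}.
\]
The first assertion follows from $\omega\le2$. As $|U\cap V_1|$ is hypergeometric, $\omega$ has mean $1$ and variance at most $1/|e\cap V_1|$. For typical $x$ this gives $\E|\omega-1|\le\ell^{-1/2}$, which proves the second assertion.
\end{proof}

Since $\mathcal B\ne\emptyset$, Claim~\ref{CLAIM:bad} implies that $\mu>0$.

\begin{claim}\label{CLAIM:moment}
We have $\E\big[Q^2\one[\phi(x)\ne0]\big]\le(3/256+o(1))\mu$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:moment}]
The function $Q^2$ is the average of $q(x_J)q(x_{J'})$ over all pairs $J,J'$, and each of these nonnegative terms has mean at most $\E[q^2]\le\mu$. For all but an $o(1)$-fraction of the pairs, at least $r/5$ coordinates lie outside $J\cup J'$. Applying~\eqref{equ:uniform} to those coordinates gives
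\begin{equation}\label{equ:decor}
\E\big[Q^2\one[\phi(x)=g]\big]=\tfrac14\E[Q^2]+o(\mu)\qquad\text{for every }g\in\F^2.
\end{equation}

In terms of the Hoeffding decomposition, $Q=\sum_j\lambda_ju^{=j}$ with $\lambda_j\coloneqq\binom{k+1}j/\binom rj$. The numbers $\lambda_j$ are nonnegative and nonincreasing, and $\lambda_2=1/4+o(1)$. Since $u\le b$, it follows from~\eqref{equ:global} and Lemma~\ref{LEMMA:sym}~(ii) that $w_0(u)+w_1(u)=o(\mu)$. Therefore
\[
\E[Q^2]=\sum_j\lambda_j^2w_j(u)\le o(\mu)+\lambda_2\sum_j\lambda_jw_j(u)=o(\mu)+\lambda_2\E[uQ].
\]
The function $u$ is supported on $\{\phi(x)=0\}$, so Cauchy--Schwarz and~\eqref{equ:decor} give
\[
\E[uQ]\le\mu^{1/2}\big(\tfrac14\E[Q^2]+o(\mu)\big)^{1/2}.
\]
Thus $y\coloneqq\E[Q^2]/\mu\in[0,1]$ satisfies $y\le\sqrt y/8+o(1)$, and hence $y\le1/64+o(1)$. Summing~\eqref{equ:decor} over the three nonzero values of $g$ proves the claim.
\end{proof}

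If $x\in V^r$ is not typical, then its last $k$ entries include fewer than $\ell$ from some part. By Chebyshev's inequality this event has probability $o(1)$, and it is independent of the first $k+1$ entries. So, by symmetry,
\[
\E\big[Q\,\one[x\text{ is not typical}]\big]=\E\big[q(x_1,\dots,x_{k+1})\,\one[x\text{ is not typical}]\big]=o(\mu).
\]
Every ordered edge $x$ of $\mathcal B$ has $\phi(x)\ne0$. Claims~\ref{CLAIM:bad} and~\ref{CLAIM:moment} now yield
\begin{align*}
\frac{r!\,|\mathcal B|}{n^r}
&\le(16+o(1))\,\E\big[Q\,\one[x\text{ is not typical}]\big]+(64+o(1))\,\E\big[Q^2\one[\phi(x)\ne0]\big]\\
&\le\Big(\frac34+o(1)\Big)\mu=\Big(\frac34+o(1)\Big)\frac{r!\,|\mathcal M|}{n^r}.
\end{align*}
This contradicts $|\mathcal B|\ge|\mathcal M|>0$ and proves Theorem~\ref{THM:exact}.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

In~\cite[Problem~4.3]{HLZZZ25} it was asked which $k$ maximizes $\pi(\hT_{2k}^r)$ for a given odd $r$. By Theorem~\ref{THM:main}, the unique answer for large $r$ is $k=(r-1)/2$.

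Our proof relies on a regularity lemma and on limiting arguments. It gives no useful value for the threshold on $r$, and no new upper bound for small $r$. The lower bound $\gamma(r)\ge(1-3^{1-r})/4$ holds for every odd $r\ge3$. It is not tight for $r=3$, where determining $\gamma(3)$ is the well-known Tur\'an problem for the $3$-graph with four vertices and three edges. For $r=5$, it combines with~\cite{HLZZZ25} to give $20/81\le\gamma(5)\le152/499$.

\begin{problem}
Is $\gamma(r)=(1-3^{1-r})/4$ for every odd $r\ge5$?
\end{problem}

For large even $r$, Corollary~\ref{CORO:gap} places the second largest Tur\'an density of a three-edge $r$-graph below $1/4$. For a lower bound, divide the vertices equally among four labels, namely zero and the three unit vectors of $\F^3$, and take the $r$-sets whose labels sum to $(1,1,1)$. No two labels have this sum, so the resulting $r$-graph is $\hT_{r-2}^r$-free. Its density tends to $1/8$ as the number of vertices and then $r$ tend to infinity.

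\begin{problem}
Does $\pi(\hT_{r-2}^{r})$ tend to $1/8$ as $r\to\infty$ through even integers?
\end{problem}

\end{document}
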